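\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\wild}{\mathrm{wild}}

\begin{document}
\title{Jordan normal forms of Milnor monodromies\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
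\maketitle

\begin{abstract}
We determine the Jordan normal form of the monodromy operator on the vanishing cycles, tame and wild, of a generic polynomial with prescribed monomials and an isolated critical point, in any dimension and any characteristic $p>0$. No non-degeneracy or tameness is assumed. The numbers of Jordan blocks are expressed by $p$-adic analogues of volumes of polytopes. In contrast with the complex case, they depend on monomials lying above the Newton boundary.
\end{abstract}

\section{Introduction}\label{sec:1}

The purpose of this paper is to compute Jordan normal forms of Milnor monodromies in characteristic $p>0$, by a tropical version of the stationary phase method. Let $n\ge2$, let $A\subset\ZZ_+^n\setminus\{0\}$ be finite, and let $f=\sum_{a\in A}c_ax^a$ be the generic polynomial with support $A$. This means that the $c_a$ are algebraically independent elements of a finitely generated field $k\supset\FF_p$. Suppose that $0$ is an isolated critical point of $f$. The $\ell$-adic vanishing cycles of $f$ at $0$ are then concentrated in degree $n-1$, where they form a representation $H$ of the absolute Galois group $I$ of $\bar k((t))$. If $P\subset I$ is the wild inertia group, we have
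\begin{equation}
H=H_{\wild}\oplus\bigoplus_\lambda H_\lambda ,
\end{equation}
where $H_{\wild}^P=0$ and the $H_\lambda$ are the generalized eigenspaces of a generator of $I/P$ on $H^P$. Here and below $\lambda$ is a root of unity of order prime to $p$. The logarithm $N$ of the unipotent part of the monodromy acts on each summand, and we ask for its Jordan normal form.

For non-degenerate complex polynomials, Varchenko \cite{Va} expressed the eigenvalues of the monodromy by the Newton polyhedron $\Gamma_+(f)$. Matsui and Takeuchi \cite{MT} obtained an algorithm for the Jordan normal form and formulas for the largest blocks. General formulas are due to Stapledon \cite{St}; see also \cite{JKSY}. In characteristic $p$, toric methods work under non-degeneracy or tameness hypotheses; see \cite{AS,DL,Fu} for exponential sums and \cite{Do} for curves. Generic polynomials need not satisfy these hypotheses, and the semistable reduction theorem is not available. Deligne's formula \cite[XVI]{SGA} gives only the sum of the dimension and the Swan conductor of $H$. As far as we know, no formula for $N$ has been given in this generality.

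To state our formula, for $w=(u,h)\in\RR_{>0}^n\times\RR$ we put
\begin{equation}
r_a(w)=h-\langle a,u\rangle\quad(a\in A),\qquad r_0(w)=h-1 .
\end{equation}
Let $Y$ (resp.\ $G$) be the set of $a\in A\cup\{0\}$ with $r_a(w)>0$ (resp.\ $r_a(w)=0$), and let $V\subset\RR^{n+1}$ be the span of the vectors $(a,1)$, $a\in Y$. We view $w$ as the linear form $(a,b)\mapsto bh-\langle a,u\rangle$. On $V^*$ consider the piecewise polynomial function
\begin{equation}\label{eq:intro}
\max_B\ |\det B|_p\prod_{a\in B}r_a ,
\end{equation}
where $B\subset Y$ ranges over the subsets giving a basis of $V$, the determinant is taken in the lattice $V\cap\ZZ^{n+1}$, and $|\cdot|_p$ is the $p$-adic absolute value. Let $\mu(w)$ be the local degree of this function at $w|_V$ (Definition \ref{dfn:deg}). It equals $1$ if $Y=\emptyset$.

We group together the points $w$ with $\mu(w)\ne0$ which have the same $Y$, the same $G$ and the same $w|_V$. This gives finitely many relatively open convex polyhedra $Q$, which we call \emph{cells}. A cell is \emph{tame} if $Y=\emptyset$ and \emph{wild} otherwise. We write $V_Q$ and $\mu_Q$ for its data. Let $s_Q$ be the number of variables occurring in the monomials $x^a$, $a\in Y\cup G$, and set
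\[
\nu_Q=s_Q+1-\operatorname{rank}\{(a,1)\mid a\in Y\cup G\}.
\]
Finally, a finite recursion attaches polynomials $e_\lambda(Q)\in\QQ[z]$ to the tame cells and $e(Q)\in\QQ[z]$ to the wild ones (Definitions \ref{dfn:rec} and \ref{dfn:eQ}).

\begin{theorem}\label{thm:1}
Define polynomials $\Phi_\lambda$ and $\Phi_{\wild}$ by
\begin{align}
(-1)^{n-1}z^2\,\Phi_\lambda(z)&=\sum_{Q\ \mathrm{tame}}(1-z^2)^{\nu_Q}\,e_\lambda(Q),\label{eq:tame}\\
(-1)^{n-1}z^2\,\Phi_{\wild}(z)&=\sum_{Q\ \mathrm{wild}}\mu_Q\,(-z)^{\dim V_Q}(1-z^2)^{\nu_Q}\,e(Q).\label{eq:wild}
\end{align}
Let $*$ stand for $\lambda$ or $\wild$, and write $\Phi_*=\sum_jb_jz^j$. Then for any $s\ge1$ the number of Jordan blocks of size $s$ of $N$ on $H_*$ is
\[
b_{c-s+1}-b_{c-s-1},
\]
where $c=n$ for $H_1$ and $c=n-1$ for the other summands.
\end{theorem}

For the blocks of the largest possible size $n$ this becomes very explicit. Suppose that $f$ is convenient, that is, $A$ meets every coordinate axis. Let $q_1,\dots,q_l$ be the vertices of $\Gamma_+(f)$ in the interior of $\RR_+^n$, and write $q_i=d_iv_i$ with $v_i\in\ZZ_+^n$ primitive. Let $\kappa_i>d_i$ be the least real number such that $\kappa_iv_i$ lies in the Newton polyhedron of $A\setminus\RR v_i$. Among the integers $j$ with $jv_i\in A$, let $j_i$ be one which maximizes $|j|_p(\kappa_i-j)$. In case of a tie we take $|j_i|_p$ minimal.

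\begin{theorem}\label{thm:2}
Assume moreover that $f$ is convenient. Then
\begin{enumerate}
\item[(i)] For $\lambda\ne1$, the number of Jordan blocks of size $n$ on $H_\lambda$ is $\sharp\{i\mid\lambda^{d_i}=1\}$.
\item[(ii)] The number of Jordan blocks of size $n$ on $H_{\wild}$ is
$\sum_{i=1}^l d_i\bigl(|j_i|_p-|d_i|_p\bigr)$.
\end{enumerate}
\end{theorem}

Part (i) has the same form as the complex result of \cite{MT}. Part (ii) describes a phenomenon special to characteristic $p$. For example, with generic coefficients and $D$ large and prime to $p$, the polynomial
\[
c(x_1\cdots x_n)^p+c'(x_1\cdots x_n)^{p+1}+c_1x_1^D+\dots+c_nx_n^D
\]
has $p-1$ wild blocks of size $n$. They all disappear when we add the monomial $x_1(x_1\cdots x_n)^p$, although $\Gamma_+(f)$ does not change (Example \ref{ex}).

Several ideas come from earlier work. Formula \eqref{eq:tame} is modelled on the description of the motivic Milnor fiber in \cite{MT}, and the summation over tropical cells on \cite{KS}. The recursion for weights is that of Denef--Loeser \cite{DL} and Fu \cite{Fu}. Stationary phase in non-archimedean geometry goes back to Ramero \cite{Ra}. The numbers $|\det B|_p$ form a valuated matroid, whose relation to Frobenius twists was found in \cite{BDP}. The simplest wild cells correspond to the wild part of Katz's hypergeometric sheaves \cite{Ka}; on ranks of hypergeometric sheaves in several variables see also \cite{RL}. The main new step is Proposition \ref{prp:pure}: the stationary contribution of a wild cell is totally wild and has finite monodromy, however degenerate the critical points are.

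In Section \ref{sec:2} we study the functions \eqref{eq:intro}. In Section \ref{sec:3} we compute the cohomology of Artin--Schreier sheaves on the fibers of the tropicalization map. In Section \ref{sec:4} we apply this to the analytic Milnor fiber and prove the two theorems.

\section{Preliminary notions and results}\label{sec:2}

Let $M$ be a lattice of rank $m$. For a full-dimensional rational cone $\sigma\subset M_\RR^*$ we put $\epsilon_\sigma(v)=\int_{\sigma^\vee}e^{-\langle x,v\rangle}dx$, the measure being normalized by $M$. This is a rational function of $v$ of degree $-m$. It vanishes if $\sigma$ contains a line, and for $\sigma=\{l_1,\dots,l_m\ge0\}$ it equals $|\det(l_1,\dots,l_m)|/(l_1\cdots l_m)$. If homogeneous polynomials $g_\sigma$ of degree $d$ define a continuous function on a complete fan, then $\sum_\sigma g_\sigma\epsilon_\sigma$ is a polynomial of degree $d-m$ and is unchanged by subdivision (Brion \cite{Br}). In particular it is a constant for $d=m$ and zero for $d<m$.

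\begin{definition}\label{dfn:deg}
Let $g$ be a continuous function near $w\in M_\RR^*$ which is a polynomial of degree $\le m$ on $w+\sigma$ for each maximal cone $\sigma$ of a complete rational fan. Let $g_\sigma$ be the homogeneous part of degree $m$ of this polynomial. The \emph{local degree} of $g$ at $w$ is $\deg_wg=\sum_\sigma g_\sigma\epsilon_\sigma$.
\end{definition}

Fix a finite family $(a_i)_{i\in E}$ in $M$ which spans $M_\RR$, and $\gamma\in\RR^E$. We call $B\subset E$ a basis if $(a_b)_{b\in B}$ is a basis of $M_\RR$. We set
\begin{equation}
r_i(w)=\gamma_i+\langle a_i,w\rangle,\qquad
\rho_\gamma(w)=\max_B\,|\det B|_p\prod_{b\in B}\max(r_b(w),0).
\end{equation}
The \emph{$p$-adic volume} of the family is $\vol_p(E)=\deg_0\rho_0$. For $m=0$ it is $1$. If the $a_i$ lie in a sublattice of finite index, replacing $M$ by it divides all the local degrees of $\rho_\gamma$ by the prime-to-$p$ part of the index.

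For a basis $B$ and $j\notin B$ write $a_j=\sum_{b\in B}u_{bj}a_b$. The ratios $\det B'/\det B$ are, up to sign, the minors of $(u_{bj})$. Hence a basis $B$ with all $r_b(w)>0$ attains the maximum at $w$ if and only if
\begin{equation}\label{eq:opt}
|u_{bj}|_p\,r_j(w)\le r_b(w)\qquad(b\in B,\ j\notin B).
\end{equation}
We then call $B$ \emph{optimal}, and we call a pair $(b,j)$ \emph{tight} if equality holds. Thus $\rho_\gamma$ is a polynomial on each chamber of the arrangement formed by all the hyperplanes $r_i=0$ and $r_b=|u_{bj}|_pr_j$. Its local degree vanishes outside the vertices of this arrangement.

\begin{lemma}\label{lem:cons}
Let $U$ be a small convex neighborhood of $w$. For $\gamma'$ close to $\gamma$ we have $\deg_w\rho_\gamma=\sum_{w'\in U}\deg_{w'}\rho_{\gamma'}$.
\end{lemma}

\begin{proof}
Only the hyperplanes through $w$ matter, and passing to $\gamma'$ translates them slightly. On a chamber $C$ of the translated arrangement, let $g_C$ be the degree $m$ part of $\rho_{\gamma'}|_U$. The duals of the tangent cones of $C$ at its vertices subdivide the dual of its recession cone $\sigma$. So the sum of their functions $\epsilon$ is $\epsilon_\sigma$ if $\sigma$ is full-dimensional. Otherwise $\sigma^\vee$ contains a line and the sum is zero. The chambers of the first kind correspond bijectively to the chambers $w+\sigma$ of the original arrangement. For them $g_C=g_\sigma$ by continuity in $\gamma'$, since only finitely many degree $m$ parts can occur.
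\end{proof}

\begin{lemma}\label{lem:gen}
Assume that the $\gamma_i$ are linearly independent over $\QQ$ and that all $r_i(w)>0$. Let $B$ be optimal at $w$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some $b\in B$ lies in no tight pair, and $\deg_w\rho_\gamma=0$.
\item[(ii)] Each $b\in B$ lies in exactly one tight pair $(b,j(b))$, and
\[
\deg_w\rho_\gamma=|\det B|_p\cdot\bigl|\det\bigl(a_b-|u_{bj(b)}|_p\,a_{j(b)}\bigr)_{b\in B}\bigr|\ne0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ lies in no tight pair, it belongs to every optimal basis. Near $w$, the function $\rho_\gamma$ is then $r_b$ times a continuous piecewise polynomial of degree $m-1$, so its local degree is zero.

Suppose that each $b$ lies in a tight pair. By the assumption on $\gamma$, independent rational linear relations among the numbers $r_i(w)$ remain independent when we replace each $r_i$ by $a_i$. So there are at most $m$ of them. Hence $j(b)$ is unique and the determinant in (ii) is non-zero. Put $\tilde r_b=r_b/|u_{bj(b)}|_p$ for $b\in B$ and $\tilde r_j=r_j$ for $j\notin B$. The sets $C_j=\{j\}\cup\{b\mid j(b)=j\}$, $j\notin B$, partition $E$, and the optimal bases are those which omit one element of each $C_j$. Thus near $w$
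\[
\rho_\gamma=|\det B|_p\prod_b|u_{bj(b)}|_p\cdot\prod_j\ \max_{i\in C_j}\prod_{i'\in C_j\setminus\{i\}}\tilde r_{i'} .
\]
The domains of polynomiality are the simplicial cones on which a given $\tilde r_i$ is minimal in each $C_j$. The formula now follows from Lagrange's identity $\sum_i\prod_{i'\ne i}l_{i'}/(l_{i'}-l_i)=1$.
\end{proof}

For arbitrary $w$ we put $Y=\{i\mid r_i(w)>0\}$, $G=\{i\mid r_i(w)=0\}$, and we let $V$ be the span of $(a_i)_{i\in Y}$. We denote by $\mu(w)$ the local degree at $w|_V$ of the function $\rho$ of the family $Y$ in the lattice $M\cap V$. Let $\bar G$ be the image of the family $G$ in $M/(M\cap V)$.

\begin{lemma}\label{lem:gauss}
Assume that the $\gamma_i$ are linearly independent over $\QQ$. If $\mu(w)\ne0$ and $\bar G$ spans $M_\RR/V$, then $\bar G$ is a basis and $\deg_w\rho_\gamma=\mu(w)\,|\det\bar G|_p\,|\det\bar G|$. Otherwise $\deg_w\rho_\gamma=0$.
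\end{lemma}

\begin{proof}
If $\bar G$ does not span, then $\rho_\gamma=0$ near $w$. Suppose that it spans. By \eqref{eq:opt}, an optimal basis at a point near $w$ contains a basis of $V$ taken from $Y$. So near $w$, $\rho_\gamma$ is the product of the functions $\rho$ of $Y$ and of $\bar G$. If $Y$ is in case (i) of Lemma \ref{lem:gen}, some $r_b$ divides $\rho_\gamma$ and the degree is zero. In case (ii), the tight pairs and the equations $r_g(w)=0$ give $\dim V+\sharp G$ independent relations. Hence $\bar G$ is a basis, and the preceding computation applies with the extra factor $|\det\bar G|_p\prod_g\max(r_g,0)$.
\end{proof}

Let $\tau$ be the cone generated by a finite family in a lattice $M$; it may contain lines. For a face $\sigma\prec\tau$ we write $\vol_p(\sigma)$ for the $p$-adic volume, in $M\cap\RR\sigma$, of the members lying in $\sigma$. The faces $\sigma'\prec\sigma$ index the orbits of $X_\sigma=\operatorname{Spec}k[\sigma\cap M]$. Let $g_{\sigma',\sigma}(z^2)$ be the Poincar\'e polynomial of the local intersection cohomology of $X_\sigma$ along the orbit of $\sigma'$. It is one of Stanley's $g$-polynomials, depends only on the poset of faces, and has constant term $1$ (see \cite{DL}).

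\begin{definition}\label{dfn:rec}
Let $\cF$ be a set of faces of $\tau$ which is stable under passing to larger faces, and let $v\colon\cF\to\QQ$ be a function. Define $e_\sigma\in\QQ[z]$ for $\sigma\in\cF$ inductively by the conditions
\[
e_\sigma(1)=(-1)^{\dim\sigma}v(\sigma),\qquad
\sum_{\sigma'\in\cF,\ \sigma'\prec\sigma}g_{\sigma',\sigma}(z^2)\,e_{\sigma'}(z)\in\QQ\,z^{\dim\sigma},
\]
where the sum includes $\sigma'=\sigma$. We set $e(\cF,v)=e_\tau$, and $e(\cF,v)=0$ if $\cF$ is empty.
\end{definition}

\section{Exponential sums on tropical fibers}\label{sec:3}

We use the \'etale cohomology of Berkovich spaces \cite{B1}, in particular base change, the K\"unneth formula, Poincar\'e duality and the comparison with algebraic cohomology. Let $O$ be the ring of integers of a sufficiently large $\ell$-adic field, $\ell\ne p$. We argue with coefficients in the finite quotients $\Lambda$ of $O$. The complexes that we compute are perfect and compatible with change of $\Lambda$, and we pass to $\overline{\QQ}_\ell$ without further comment.

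Put $K=k((t))$ and $\log|t|=-1$; we enlarge the finitely generated field $k$ when needed. Geometric cohomology is computed over the Hahn series field $\bar k((t^\RR))$. A representation of an open subgroup of $\Gal(\bar K/K)$ is called \emph{mixed} if, on a smaller open subgroup, it has a filtration whose graded pieces are unramified and pure. If the pieces of weight $j$ have total dimension $b_j$, its \emph{weight polynomial} is $\sum b_jz^j$. We denote it by $[\,\cdot\,]$, and for complexes we take alternating sums.

Let $T$ be the torus with character lattice $M$. The proper map $\trop\colon T^{\rm an}\to M_\RR^*$ is defined by $\langle a,\trop x\rangle=\log|x^a|$, and we write $T(U)=\trop^{-1}(U)$. In the coordinates $t^{\langle a,w\rangle}x^a$, the fiber $T(w)$ has reduction $T_{\bar k}$. Its residue classes over closed points are open polydiscs. Let $\cL(g)$ be the Artin--Schreier sheaf of a function $g$. We use the following facts.
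\begin{enumerate}
\item[(a)] $\cL(g^p)\simeq\cL(g)$, and $\cL(g)$ is canonically trivial where $|g|<1$.
\item[(b)] On the open disc $|x|<\varepsilon$, the complex $R\Gamma_c(\cL(\alpha x))$ is zero if $|\alpha|\varepsilon>1$ and is $\Lambda(-1)[-2]$ otherwise. Indeed, in the first case the Artin--Schreier covering is again an open disc.
\item[(c)] If $|g|\le1$ on $T(w)$, then $R\Gamma(T(w),\cL(g))=R\Gamma(T_{\bar k},\cL(\bar g))$. The same holds after twisting by a Kummer sheaf \cite{B2}.
\end{enumerate}
Throughout, $\cK$ is a Kummer sheaf on $T$. It is trivial on residue classes. We call it \emph{general} if it is non-trivial on each subtorus of positive dimension defined by a subspace spanned by some of the $a_i$.

\subsection{A vanishing lemma}

Let $F=\sum_{i\in E}y_i$ with $y_i=s_ix^{a_i}$ and arbitrary non-zero coefficients $s_i$. For $0\ne u\in M^*$, write each non-zero $\langle a_i,u\rangle$ as $p^{e_i}u_i$ with $p\nmid u_i$. Letting $i$ range over these indices, put
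\[
\delta_u=\sum_iu_i\,y_i^{1/p^{e_i}},\qquad R_u=\max_i|y_i|^{1/p^{e_i}},\qquad p_u=\max_ip^{e_i}.
\]
For $0<\varepsilon<1$ we call a point \emph{$\varepsilon$-oscillating} if for some $u$
\begin{equation}\label{eq:osc}
|\delta_u|>\max\bigl(\varepsilon^{-1},\ R_u^{1/2},\ \varepsilon^{1/p_u}R_u\bigr).
\end{equation}
This is an open condition on $(s,x)$. We call a point \emph{strongly oscillating} if $|\delta_u|=R_u>1$ for some $u$. Then \eqref{eq:osc} holds for $R_u^{-1}<\varepsilon<1$. Let $T_\varepsilon$ be the group $\{h\mid |h^a-1|<\varepsilon\text{ for all }a\in M\}$, which is an open polydisc.

\begin{lemma}\label{lem:van}
If $Z\subset T^{\rm an}$ is locally closed, stable under $T_\varepsilon$ and consists of $\varepsilon$-oscillating points, then $R\Gamma_c(Z,\cL(F)\otimes\cK)=0$.
\end{lemma}

\begin{proof}
Suppose that a group $\Gamma$ which is an open polydisc acts on $Z$. The pull-back of a sheaf under the action $\Gamma\times Z\to Z$ has the same $R\Gamma_c$ as the sheaf, up to shift and twist. Projecting to $Z$, we see that $R\Gamma_c$ vanishes as soon as it vanishes for the pull-back under every geometric orbit map $\Gamma\to Z$.

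We apply this first to $T_\varepsilon$, and so assume that $Z$ is one orbit. On it $\cK$ is trivial, and $R_u$ and $|\delta_u|$ are constant by the third inequality in \eqref{eq:osc}. Choose $\varepsilon'$ with $|\delta_u|^{-1}<\varepsilon'<\min(\varepsilon,R_u^{-1/2})$. We apply the same principle to the disc $|\xi-1|<\varepsilon'$ acting through $u$. By (a), the sheaf of $\xi\mapsto F(\xi^ux)$ is isomorphic to that of $\sum_iy_i^{1/p^{e_i}}\xi^{u_i}$, and hence to that of $\delta_u(x)(\xi-1)$. We conclude by (b).
\end{proof}

From now on we consider
\begin{equation}\label{eq:F}
F=\sum_{i\in E}c_i\,t^{-\gamma_i}x^{a_i},
\end{equation}
where the $c_i\in k$ are algebraically independent over $\FF_p$. On $T(w)$ we have $\log|y_i|=r_i(w)$.

\subsection{The stationary contributions}

In this subsection we assume $m\ge1$ and consider only points $w$ at which all $r_i(w)>0$.

\begin{lemma}\label{lem:fin}
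Outside finitely many residue classes, all points of $T(w)$ are strongly oscillating. For all but finitely many $w$ there is no exceptional class. Only finitely many vectors $u$ are needed for these assertions.
\end{lemma}

\begin{proof}
Let $B$ be optimal, and let $u^b\in M^*$ be a primitive vector orthogonal to the $a_{b'}$ with $b'\in B\setminus\{b\}$. By \eqref{eq:opt}, the largest terms of $\delta_{u^b}$ are those of $b$ and of the $j$ for which $(b,j)$ is tight. So at a point which is not strongly oscillating, the reductions $\bar y_i=c_i\bar x^{a_i}$ satisfy
\begin{equation}\label{eq:stat}
\bar y_b=\sum_{(b,j)\ \mathrm{tight}}\alpha_{bj}\,\bar y_j^{\,|u_{bj}|_p}\qquad(b\in B)
\end{equation}
with $\alpha_{bj}\in\FF_p^*$. After raising to a power of $p$, these equations define a subvariety of $\GG_m^E$ over $\FF_p$ of dimension $\le\sharp E-m$. Hence the solutions $(c,\bar x)$ form a variety of dimension $\le\sharp E$, whose fiber over the generic point $c$ is finite.

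If the linear equations of the tight pairs do not determine $w$, their homogeneous parts have a solution $0\ne v\in M^*$. The one-parameter subgroup $v$ preserves this finite fiber, which is therefore empty. Finally, there are only finitely many choices of $B$ and of the set of tight pairs.
\end{proof}

The proof also applies to all $c$ in a dense open subset of $\GG_m^E$. By Lemma \ref{lem:van} we obtain
\begin{equation}\label{eq:W}
W(w):=R\Gamma(T(w),\cL(F))=\bigoplus_DW_D,\qquad W_D=R\Gamma_c(D,\cL(F)),
\end{equation}
where $D$ ranges over the residue classes and almost all $W_D$ vanish. Suppose that the $a_i$ lie in a sublattice of finite index. The corresponding isogeny maps each residue class onto a residue class by a finite radicial map. So $W(w)$ is a sum of copies of the complex for the sublattice, and their number is the prime-to-$p$ part of the index.

\begin{proposition}\label{prp:rank}
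The complex $W(w)$ is a free module of rank $\deg_w\rho_\gamma$ placed in degree $m$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $S=\GG_m^E$ be the space of coefficients over $k_0=\overline{\FF}_p((t^\RR))$, let $\pi\colon S\times T\to S$ be the projection, and put $\cL=\cL(\sum s_ix^{a_i})$. The monomial map $T\to\mathbb A^E$ is affine and quasi-finite. So $R\pi_!\cL$ is, up to shift, the restriction to $S$ of the Fourier transform of a perverse sheaf. By \cite{La}, on a dense open set $S^\circ$ it is a lisse sheaf of free modules placed in degree $m$.

Let $U\subset M_\RR^*$ be bounded and open. Let $\Omega\subset S^{\rm an}$ be open and connected, and suppose that $R\Gamma(T(\partial U),\cL)=0$ at every geometric point of $\Omega$. The complement of $T(\partial U)$ is the disjoint union of $T(U)$ and another open set. Hence $R\pi_!(\cL|_{\Omega\times T(U)})$ is a direct summand of $R\pi_!\cL$ on $\Omega$. We conclude:
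\begin{equation}\label{eq:LC}
\parbox{.85\textwidth}{On the connected space $\Omega\cap S^\circ$, the complexes $R\Gamma_c(T(U),\cL)$ are the stalks of $\cW[-m]$ for a lisse sheaf $\cW$ of free modules.}
\end{equation}

Our $F$ is a geometric point over the Gauss point $\eta_\gamma$ of $\{\log|s_i|=\gamma_i\}$. Let $U$ be a small ball around $w$. By Lemma \ref{lem:fin}, all points of $T(\partial U)$ are $\varepsilon$-oscillating for one $\varepsilon$. By compactness this persists on a connected neighborhood $\Omega$ of $\eta_\gamma$. So \eqref{eq:LC} applies, and the stalk at $F$ is $W(w)$. Moreover $\Omega$ contains $\eta_{\gamma'}$ for $\gamma'$ near $\gamma$. By Lemma \ref{lem:cons}, it remains to compute the rank when the $\gamma_i$ are linearly independent over $\QQ$.

\emph{Step 2.} In case (i) of Lemma \ref{lem:gen}, the system \eqref{eq:stat} has no solution and both sides vanish. Assume that we are in case (ii). Replacing $(a_i,\gamma_i,c_i)$ by $(pa_i,p\gamma_i,c_i^p)$ changes neither $\cL(F)$ nor $\rho_\gamma$. So we may assume that $\max_ir_i(w)<p\min_ir_i(w)$. We may also assume that the $a_i$ generate $M$.

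Now \eqref{eq:opt} gives $|u_{bj}|_p\le1$, so $\det B$ is prime to $p$. If $|u_{bj}|_p=1$ then $r_j(w)\le r_b(w)$, and $j(b)$ is the only index with $|u_{bj}|_p=1$ and $r_j(w)=r_b(w)$. We must show that the rank is
\[
\mu=\bigl|\det(a_b-a_{j(b)})_{b\in B}\bigr|\ne0 .
\]
Only the properties just listed will be used. Adding to $F$ an independent copy in new variables preserves them and squares both the rank and $\mu$. So we may assume that $m$ is even.

\emph{Step 3.} Take a small $\kappa>0$ and put $U=\{|r_b-r_{j(b)}|<3\kappa\ (b\in B)\}$. Enlarge $E$ by a set $E^+$ of monomials which span the $2$-jets at every point of $T$. Let $\Omega$ be the set of coefficient vectors such that, for some $\theta\ge0$,
\[
\bigl|\log|s_i|-\gamma_i-\theta\bigr|<\kappa\quad(i\in E),\qquad
\log|s_i|<\theta-\kappa^{-1}\quad(i\in E^+).
\]
It is the inverse image of an open convex set, and so it is connected. At each point of $\Omega\times T(\partial U)$ there is a $b$ such that one of $y_b,y_{j(b)}$ is strictly larger than all the other terms of $\delta_{u^b}$. Hence \eqref{eq:LC} applies. Let $F^+\in\Omega$ be obtained from $F$ by adding generic terms indexed by $E^+$, with $\theta=0$. By (a), the stalk at $F^+$ is $W(w)$. We may therefore compute the rank at $\beta F^+$, for a general scalar $\beta$ with $|\beta|\gg1$.

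Since $F^+$ is generic and $m$ is even, its critical points are non-degenerate, also for $p=2$. Let $\partial_b$ be the invariant vector field given by $u^b$. On $T(\overline U)$, the equation $\partial_bF^+=0$ forces $|y_b|=|y_{j(b)}|$. So all critical points in $T(\overline U)$ lie in $T(w)$. There the equations $\partial_bF^+/y_b=0$ reduce to $\bar y_{j(b)}/\bar y_b=\text{const}$, a complete intersection of length $\mu$. By flatness there are exactly $\mu$ critical points.

Around each of them choose a small open polydisc with coordinates in which $F^+=\text{const}+\sum_i\xi_i\xi_i'$ (the Morse lemma, \cite[XV]{SGA}). The complement $Z$ of these polydiscs in $T(\overline U)$ is compact and is stable under $T_\varepsilon$ for small $\varepsilon$. On $Z$, the function $\max_b|\partial_bF^+|$ has a positive lower bound. For $\beta F^+$ we have
\[
\delta_{u^b}=\beta\,\partial_bF^++O(|\beta|^{1/p}),\qquad R_{u^b}=O(|\beta|).
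\]
If we take first $\varepsilon$ small and then $|\beta|$ large, all points of $Z$ are $\varepsilon$-oscillating. So $Z$ contributes nothing. On each polydisc, integration over the $\xi_i'$ leaves by (b) a constant sheaf of rank one on a closed polydisc. Thus each critical point contributes rank one.
\end{proof}

The deformation in Step 3 says nothing about the monodromy, and the critical points of $F$ itself may be degenerate. We control the monodromy by a version of Weyl differencing.

\begin{proposition}\label{prp:pure}
Assume that $\gamma\in\ZZ^E$ and that $W=H^m(W(w))\ne0$, so that $w$ is rational. Then the representation $W$ of $\Gal(\bar K/K)$ has the following properties.
\begin{enumerate}
\item[(i)] $W^P=0$.
\item[(ii)] $N=0$ on $W$.
\item[(iii)] $W$ is mixed, and $[W]=(\deg_w\rho_\gamma)\,z^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the residue field of $O$, and let $\cW$ be the lisse sheaf near $\eta=\eta_\gamma$ from Step 1 above. The completed residue field $\mathcal H$ of $\eta$ is the completion of $k_0(c_i\mid i\in E)$. We may take $k$ to be generated by the $c_i$ over a finite field. Then $\mathcal H\supset K$, and the stalk of $\cW$ at $\eta$ is the reduction of $W$, restricted to the Galois group of $\mathcal H$.

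Every neighborhood of $\eta$ contains the open polydisc
\[
\Delta=\{s_i=\bar c_i\,t^{-\gamma_i}(1+\xi_i),\ |\xi_i|<1\}
\]
for all $\bar c$ in a dense open subset of $\GG_m^E(\overline{\FF}_p)$. Strong oscillation depends only on reductions. So for general $\bar c$ the proof of Lemma \ref{lem:fin} gives $\cW|_\Delta=\bigoplus_D\cW_D$, where $\cW_D=R^m\pi_!(\cL|_{\Delta\times D})$. Put $d=\sharp E$.

(i) Since $|y_i|>1$, integration over the $\xi_i$ and (b) give $R\Gamma_c(\Delta,\cW)=0$. Suppose that $W^P\ne0$. The value group of $\mathcal H$ is divisible, so its inertia group is pro-$p$ and maps into $P$. Hence $W^P$ gives a non-zero unramified direct summand of $\cW_\eta$. This summand comes from a lisse sheaf on an open subset of $\GG_m^E$ over $\overline{\FF}_p$. By Hensel's lemma that sheaf is constant on $\Delta$ for general $\bar c$. So $\cW|_\Delta$ has a non-zero constant quotient, and $H_c^{2d}(\Delta,\cW)\ne0$. This is a contradiction.

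(ii) We may assume that the $a_i$ generate $M$. Since $\mathcal H\supset\overline{\FF}_p$, the operator $N$ commutes with the Galois group of $\mathcal H$. If $N\ne0$, a suitable multiple of it reduces to a non-zero nilpotent endomorphism of $\cW_\eta$. This extends to a connected neighborhood of $\eta$, and gives a non-zero nilpotent endomorphism of $\cW|_\Delta$ for general $\bar c$. So it suffices to show that $\operatorname{End}(\cW|_\Delta)$ is spanned by the projections to the $\cW_D$.

Over $\Delta$ we have $R\Gamma_c(T(U),\cL)=R\Gamma(T(U),\cL)$, because only the fiber $T(w)$ contributes. By Poincar\'e duality, the dual of $\cW$ is therefore the sheaf built in the same way from $\cL^{-1}$, up to twist. Hence $\operatorname{End}(\cW|_\Delta)$ is dual to
\begin{equation}\label{eq:end}
\bigoplus_{D,D'}H_c^{2d+2m}\Bigl(\Delta\times D\times D',\ \cL\Bigl(\sum_is_i(x^{a_i}-x'^{a_i})\Bigr)\Bigr).
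\end{equation}
Write $x'=xh$ and $y_i(x)=\bar c_it^{-\gamma_i}x^{a_i}$, and integrate over $\Delta$. By (b) we obtain, in degree $2d$, the sheaf $\cL(\sum_iy_i(x)(1-h^{a_i}))$ on the locus where $h$ lies in
\[
\Gamma=\{h\mid\log|h^{a_i}-1|\le-r_i(w)\text{ for all }i\in E\}.
\]
As the $a_i$ generate $M$, the set $\Gamma$ lies in the residue class of $1$. So the terms with $D\ne D'$ vanish.

For $D=D'$ the locus is $D\times\Gamma$. Each $y_i$ has constant reduction on $D$, so by (a) the sheaf is the pull-back of a rank one sheaf on $\Gamma$. The corresponding term of \eqref{eq:end} is thus $H^0$ of that sheaf on the compact space $\Gamma$. On the residue class of $1$ we have $|h^{ja}-1|=|h^a-1|^{1/|j|_p}$ for $0\ne j\in\ZZ$. By \eqref{eq:opt}, the conditions defining $\Gamma$ in this class therefore follow from those indexed by an optimal basis $B$. The isogeny $h\mapsto(h^{a_b})_{b\in B}$ then maps $\Gamma$ homeomorphically onto a closed polydisc. So $\Gamma$ is connected and the term has dimension $\le1$. It vanishes if $\cW_D=0$. Hence $\dim\operatorname{End}(\cW|_\Delta)\le\sharp\{D\mid\cW_D\ne0\}$, as required.

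(iii) Let $\cK$ be general, and let $\tau$ be the cone generated by the $a_i$. The extension of $\cK$ by zero to $X_\tau$ is its intermediate extension \cite{Fu}, and the map $X_\tau\to\mathbb A^E$ is finite. The Fourier transform preserves purity \cite{La}, so $R^m\pi_!(\cL\otimes\cK)$ is generically lisse and pure of weight $m$. Pull it back to the space of $(c,t)$. Deligne's theorem \cite[1.8.4]{De} along the divisor $t=0$ (see \cite{It} for finitely generated residue fields) shows that the $j$-th graded piece of the monodromy filtration of $H_c^m(T,\cL(F)\otimes\cK)$ is pure of weight $m+j$. By Lemmas \ref{lem:van} and \ref{lem:fin}, $W$ is a direct summand of this space as a representation of an open subgroup. We conclude by (ii) and Proposition \ref{prp:rank}.
\end{proof}

\subsection{Arbitrary fibers}

Now let $w$ be arbitrary, with $Y$, $G$, $V$ and $\bar G$ as in Section \ref{sec:2}. Let $M_1=M\cap V$, and let $M_2$ be the intersection of $M$ with the span of $(a_i)_{i\in Y\cup G}$. Choose a splitting $T=T_1\times T_2\times T_3$ with character lattices $M_1$, $M_2/M_1$ and $M/M_2$. Let $W_D$ be the complexes \eqref{eq:W} for the polynomial $\sum_{i\in Y}y_i$ on $T_1$. If $Y=\emptyset$, there is a single $D$, which is a point, and $W_D=\Lambda$. In all cases the total rank of the $W_D$ is $\mu(w)$.

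\begin{lemma}\label{lem:prod}
There are Laurent polynomials $F_D$ on $T_{2,\bar k}$, with exponents $\bar G$ and algebraically independent coefficients, such that
\[
R\Gamma(T(w),\cL(F)\otimes\cK)\simeq\bigoplus_DW_D\otimes R\Gamma(T_{2,\bar k},\cL(F_D)\otimes\cK)\otimes R\Gamma(T_{3,\bar k},\cK).
\]
\end{lemma}

\begin{proof}
By (a) we may discard the terms with $r_i(w)<0$. The terms indexed by $G$ have absolute value $1$, so they do not affect strong oscillation in the directions of $T_1$. By Lemmas \ref{lem:van} and \ref{lem:fin}, we may thus restrict the first coordinate to finitely many classes $D$. Over $D$, by (a), we may replace this coordinate in the terms indexed by $G$ by its reduction. This defines $F_D$. By \eqref{eq:stat} the reduction is algebraic over $\FF_p(c_i\mid i\in Y)$, so the coefficients of $F_D$ are independent. Now apply the K\"unneth formula and (c).
\end{proof}

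\begin{proposition}\label{prp:wt}
Let $F_0=\sum_{i\in E}c_ix^{a_i}$, and let $\tau$ be the cone generated by the $a_i$. Let $\cF$ be the set of faces of $\tau$ such that $\cK$ descends to the corresponding orbit of $X_\tau$. Then
\[
[R\Gamma_c(T_{\bar k},\cL(F_0)\otimes\cK)]=e(\cF,\vol_p).
\]
\end{proposition}

\begin{proof}
We first show that the Euler characteristic is $(-1)^m\vol_p(E)$. It does not depend on $\cK$ \cite{Il}, so we take $\cK$ general. We may replace $F_0$ by the polynomial \eqref{eq:F}, whose coefficients are also generic. We choose $\gamma$ small, with $\QQ$-linearly independent entries. By Lemma \ref{lem:prod}, a fiber $T(w)$ contributes only if $\mu(w)\ne0$ and $T_3$ is trivial. By Lemma \ref{lem:gauss} there are finitely many such $w$, and for them $\bar G$ is a basis. Then $F_D$ is the pull-back of a sum of coordinates by an isogeny. Its Euler characteristic is $(-1)^{\dim T_2}$ times the separable degree $|\det\bar G|_p|\det\bar G|$. So $T(w)$ contributes $(-1)^m\deg_w\rho_\gamma$, and Lemma \ref{lem:cons} gives the claim.

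The rest is the argument of \cite{DL,Fu}. For $\sigma\in\cF$, let $e_\sigma$ be the weight polynomial of $R\Gamma_c$ of $\cL(F_0)\otimes\cK$ on the orbit of $\sigma$. We have just seen that $e_\sigma(1)=(-1)^{\dim\sigma}\vol_p(\sigma)$. Consider the unshifted intersection complex of $X_\sigma$ with coefficients in $\cK$. On the orbit of $\sigma'$ it vanishes if $\sigma'\notin\cF$. Otherwise it is $\cK$ times a Tate complex with weight polynomial $g_{\sigma',\sigma}(z^2)$. Its cohomology twisted by $\cL(F_0)$ is the generic stalk of the Fourier transform of a pure perverse sheaf, up to shift. So it is pure of weight $\dim\sigma$. These are the conditions of Definition \ref{dfn:rec}.
\end{proof}

\section{Jordan normal forms of Milnor monodromies}\label{sec:4}

We return to the situation of Section \ref{sec:1}. Let $c_0$ be a new variable. Rescaling $t$ does not affect the Jordan normal forms, so we study the fiber $f+c_0t=0$. We apply Section \ref{sec:3} to
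\[
F=y\,(f(x)+c_0t),
\]
whose exponents are the vectors $(a,1)\in M=\ZZ^{n+1}$, $a\in A\cup\{0\}$. With $\log|x_j|=-u_j$ and $\log|y|=h$, the functions $r_a$ and $\mu$ are those of the introduction.

\begin{definition}\label{dfn:eQ}
Let $Q$ be a cell and let $\tau\subset\RR^{n+1}/V_Q$ be the cone generated by $\bar G$.
\begin{enumerate}
\item[(i)] If $Q$ is wild, we set $e(Q)=e(\cF,\vol_p)$, where $\cF$ is the set of all faces of $\tau$.
\item[(ii)] Let $Q$ be tame and $w\in Q$. For $\sigma\prec\tau$, let $d_\sigma$ be the prime-to-$p$ part of the least common denominator of the values of $w$ on $M\cap\RR\sigma$. We set $e_\lambda(Q)=e(\cF,v)$, where $\cF=\{\sigma\mid\lambda^{d_\sigma}=1\}$ and $v(\sigma)=\vol_p(\sigma)/d_\sigma$.
\end{enumerate}
\end{definition}

The tame cells are given by $G=\emptyset$, $\{0\}$, $A\cap\phi$ and $\{0\}\cup(A\cap\phi)$, where $\phi$ is a non-empty compact face of $\Gamma_+(f)$. In the last case $d_\tau$ is the prime-to-$p$ part of the lattice distance of $\phi$ from the origin. In the other cases $d_\tau=1$.

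\begin{theorem}\label{thm:wt}
The representation $H$ is mixed, and we have $[H_\lambda]=\Phi_\lambda$ and $[H_{\wild}]=\Phi_{\wild}$.
\end{theorem}

\begin{proof}
Let $\mathbb B$ be the open unit polydisc of dimension $n$. The analytic Milnor fiber $X=\{x\in\mathbb B\mid f(x)+c_0t=0\}$ is smooth, and $R\Gamma(X)$ is the stalk of the nearby cycles at $0$ \cite{B2}. Integration over $y\in\mathbb A^1$ gives $R\Gamma_c(\mathbb B\times\mathbb A^1,\cL(F))=R\Gamma_c(X)(-1)[-2]$. We remove the locus $y=0$ and apply Poincar\'e duality to $X$. This gives
\begin{equation}\label{eq:total}
z^{2n+2}\,[R\Gamma_c(\mathbb B\times\GG_m,\cL(F))](z^{-1})=(-1)^{n-1}z^2\,[H].
\end{equation}
The same identity holds for the wild parts, and for the tame parts with $\lambda^{-1}$ on the left and $\lambda$ on the right.

For $J\subset\{1,\dots,n\}$, consider the stratum on which $x_j\ne0$ exactly for $j\in J$. It is the inverse image of $\RR_{>0}^J\times\RR$ in a torus $T$ of dimension $\sharp J+1$. By Lemma \ref{lem:prod}, the fibers $T(w)$ with $\mu(w)=0$ are acyclic. The remaining $w$ form a closed set, stratified by the cells of the restriction of $F$. These cells correspond bijectively to the cells $Q$ whose $s_Q$ variables all lie in $J$. Indeed, in one direction we forget the $u_j$ with $j\notin J$, and in the other we take them very large. The cell $Q_J$ corresponding to $Q$ has dimension $\nu_Q+\sharp J-s_Q$.

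On $Q_J$ the restriction of $w$ to $M_2$ is constant and rational, and the remaining coordinates range over an open convex set $Q'$. The proof of Lemma \ref{lem:prod} gives
\begin{equation}\label{eq:cell}
R\Gamma_c(T(Q_J),\cL(F))\simeq\bigoplus_DW_D\otimes R\Gamma(T_{2,\bar k},\cL(F_D))\otimes R\Gamma_c(T_3(Q')).
\end{equation}
The construction uses only finitely many roots of $t$ and constants in $\bar k$. So it is equivariant for $P$ and for an open subgroup of $\Gal(\bar K/K)$. By (c), the sheaves $R^j\trop_*\Lambda$ on $Q'$ are constant, generated by products of Kummer classes of characters. Hence $I$ acts trivially on the cohomology of the last factor, and its weight polynomial is $(z^2-1)^{\dim Q_J}$.

Let $Q$ be wild. The group $P$ fixes each $D$ and acts trivially on the last two factors. By Proposition \ref{prp:pure} (i), the complex \eqref{eq:cell} has no $P$-invariants. By Propositions \ref{prp:pure} (iii) and \ref{prp:wt} and duality on $T_2$, its weight polynomial is
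\[
\mu_Q\,(-z)^{\dim T_1}\cdot z^{2\dim T_2}\,e(Q)(z^{-1})\cdot(z^2-1)^{\dim Q_J}.
\]

Let $Q$ be tame. Then $I$ acts on the reduction $T_{2,\bar k}$ through its action on the roots of $t$. A generator of $I/P$ acts as the translation by a generator of the kernel of the isogeny $T_2\to T^0$, where $T^0$ has the character lattice
\[
M^0=\{a\in M_2\mid\langle a,w\rangle\in\ZZ[1/p]\}.
\]
The group $M_2/M^0$ is cyclic of order $d_\tau$, and $M^0$ contains the exponents of $F_D$. So for $\lambda^{d_\tau}=1$, the $\lambda^{-1}$-part of the middle factor is $R\Gamma(T^0,\cL(F_D)\otimes\cK)$, where $\cK$ corresponds to an element of $M_2/M^0$ of the same order as $\lambda$. For the other $\lambda$ it is zero. The sheaf $\cK$ descends to the orbit of $\sigma$ exactly when this element has a representative in $\RR\sigma$, that is, when $\lambda^{d_\sigma}=1$. Also, the $p$-adic volume of $\sigma$ with respect to $M^0$ is $\vol_p(\sigma)/d_\sigma$. By Proposition \ref{prp:wt} we obtain the same expression as before, with $e_\lambda(Q)$ in place of $e(Q)$.

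Since $\dim T_1+\dim T_2+\dim Q_J=\sharp J+1$, the contribution of $Q_J$ to the left side of \eqref{eq:total} is the term of $Q$ in \eqref{eq:tame} or \eqref{eq:wild}, multiplied by $z^{2(n-\sharp J)}(1-z^2)^{\sharp J-s_Q}$. The sum of these factors over the admissible sets $J$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Theorem \ref{thm:wt}, it suffices to know that the weight filtration of $H_*$ is the monodromy filtration centered at $c$. This is the local weight--monodromy theorem of Deligne and Gabber. We recall how it is obtained for finitely generated $k$.

By finite determinacy \cite{BGM} and Bertini's theorem, the singularity can be realized as the only non-smooth point of a family of projective hypersurfaces with regular total space. Let $X_0$ and $X_t$ be its special and geometric generic fibers. There is an exact sequence
\[
0\to H^{n-1}(X_0)\to H^{n-1}(X_t)\to H\to H^n(X_0).
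\]
By \cite{It}, the weight filtration of $H^{n-1}(X_t)$ is the monodromy filtration centered at $n-1$. This settles $H_{\wild}$ and the $H_\lambda$ with $\lambda\ne1$. It also implies the local invariant cycle theorem, as in \cite[3.6.1]{De}. So $H_1$ contains $H^{n-1}(X_t)_1/\ker N$, on which the filtration is centered at $n$. The quotient embeds in $H^n(X_0)$, which is pure of weight $n$ because $X_0$ has isolated singularities. This proves the assertion for $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We shall see that the right sides of \eqref{eq:wild}, and of \eqref{eq:tame} for $\lambda\ne1$, are divisible by $z^2$ term by term. By Theorem \ref{thm:1}, the required numbers are then $\Phi_\lambda(0)$ and $\Phi_{\wild}(0)$.

(i) Only the cells with $G=\{0\}\cup(A\cap\phi)$ contribute, and their cones have dimension $\dim\phi+2$. If $\phi$ is a vertex at lattice distance $d$ with $\lambda^d=1$, then $e_\lambda(Q)=z^2$. By Definition \ref{dfn:rec} and Euler's relation, for any $\phi$ the polynomial $e_\lambda(Q)$ is divisible by $z^2$, and the coefficient of $z^2$ is $(-1)^{\dim\phi}$ times the number of such vertices of $\phi$. The compact faces subdivide a disc of dimension $n-1$. So $\sum_{\phi\ni q}(-1)^{\dim\phi}$ is $(-1)^{n-1}$ for an interior vertex $q$ and $0$ for any other vertex. This gives (i).

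(ii) Let $Q$ be a wild cell. Its point $w|_V$ is a vertex of the arrangement for $Y$. If $0\notin Y$, all hyperplanes of this arrangement pass through the origin, and if $Y=\{0\}$ none passes through $w|_V$. Hence $0\in Y$ and $\dim V_Q\ge2$. Only the cells with $\dim V_Q=2$ contribute to $\Phi_{\wild}(0)$. For them $Y$ lies on a ray $\RR_+v$ with $v$ primitive.

Let $d$ be the least $j$ with $jv\in A$, and write $r_j=h-j\langle v,u\rangle$ for $jv\in A$. The function \eqref{eq:intro} is $\max|j-j'|_p\,r_jr_{j'}$, where the index $0$ is allowed. If $r_0\ne r_d$, the larger of the two divides this function locally, by the ultrametric inequality. Then $\mu=0$. So we have $\langle v,u\rangle=1/d$ and $h>1$. Near such a point the function is
\[
\max(r_0,r_d)\cdot\max\Bigl(|d|_p\min(r_0,r_d),\ \max_{|j|_p>|d|_p}|j|_p\,r_j\Bigr).
\]
By Definition \ref{dfn:deg}, its local degree is $d$ times the jump of the slope of the second factor along the line $r_0=r_d$. In other words, $\mu_Q$ is the jump at $h$ of the derivative of
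\[
\Theta(h)=\max_{jv\in A}\,|j|_p\,(dh-j).
\]

Fix such an $h$. The corresponding cells are the open faces of the polyhedron
\[
\Pi=\{u\in\RR_{>0}^n\mid\langle v,u\rangle=1/d,\ \langle a,u\rangle\ge h\text{ for }a\in A\setminus\RR v\},
\]
which is closed in $\RR^n$ because $f$ is convenient. By Definition \ref{dfn:rec}, the constant term of $e(Q)$ is $(-1)^{\dim\tau}=(-1)^{n-1-\dim Q}$ if $\tau$ contains no line, and $0$ otherwise. The first case occurs exactly when $\dim\Pi=n-1$. The contribution to $\Phi_{\wild}(0)$ is then $\mu_Q\sum_Q(-1)^{\dim Q}$. The last sum is $1$ if $\Pi$ is bounded, that is, if $v$ lies in the interior of $\RR_+^n$. Otherwise it is $0$.

Let $v$ lie in the interior. By convex separation, $\dim\Pi=n-1$ if and only if $dh\,v$ is outside the Newton polyhedron of $A\setminus\RR v$. Since $h>1$, this forces $dv$ to be one of the vertices $q_i$, and the condition becomes $h<\kappa_i/d_i$. The jumps of $\Theta'$ on the open interval $(1,\kappa_i/d_i)$ add up to $d_i|j_i|_p-d_i|d_i|_p$.
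\end{proof}

\begin{example}\label{ex}
Let $D>np^2/(p-1)$ be prime to $p$, and let $f$ have the monomials
\[
(x_1\cdots x_n)^p,\quad(x_1\cdots x_n)^{p+1},\quad x_1^D,\dots,x_n^D .
\]
Let $f'$ have in addition the monomial $x_1(x_1\cdots x_n)^p$. Both have an isolated critical point at $0$. Indeed, on the coordinate hyperplanes the origin is the only critical point, and a comparison of orders excludes a curve of critical points in the torus tending to $0$, since $D>n(p+1)$.

The two polynomials have the same Newton polyhedron. Its only interior vertex is $(p,\dots,p)$, so there is no tame block of size $n$ with $\lambda\ne1$. For $f$ we have $\kappa_1=D/n$ and $j_1=p+1$. For $f'$ we have $\kappa_1\le p+1$ and $j_1=p$. Hence $f$ has $p-1$ wild blocks of size $n$, and $f'$ has none. Note that the face polynomials of both define smooth reduced hypersurfaces in the torus.

For $n=2$, the wild cells of $f$ found above are a segment and its two ends. They have $\mu_Q=p-1$, and at each end $e(Q)=-1-(D-1)z$. Their contribution to $\Phi_{\wild}$ is $(p-1)\bigl(1+2(D-1)z+z^2\bigr)$. Together with $\dim H_1=1$, this accounts for all $2D(p-1)+1$ vanishing cycles of the curve.
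\end{example}

\begin{remark}
Suppose that $p$ divides no non-zero minor of the matrix of the vectors $(a,1)$. Then all tight equations have the form $r_b=r_j$ and are invariant under translation of $h$. So there is no wild cell, and $H$ is tame. Formula \eqref{eq:tame} is then the counterpart, for weights, of the formula for the motivic Milnor fiber in \cite{MT}.
\end{remark}

\begin{remark}
Our results concern generic coefficients, and they do not identify the representation of $P$ on $H_{\wild}$ up to isomorphism. It would also be interesting to have an analogue for hypersurfaces over $p$-adic fields, where the isomorphism $\cL(g^p)\simeq\cL(g)$ has only an approximate substitute.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} A. Adolphson and S. Sperber, Exponential sums and Newton polyhedra: cohomology and estimates, Ann. of Math. 130 (1989).
\bibitem{B1} V. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, Publ. Math. IH\'ES 78 (1993).
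\bibitem{B2} V. Berkovich, Vanishing cycles for formal schemes I, II, Invent. Math. 115 (1994) and 125 (1996).
\bibitem{BDP} G. Bollen, J. Draisma and R. Pendavingh, Algebraic matroids and Frobenius flocks, Adv. Math. 323 (2018).
\bibitem{BGM} Y. Boubakri, G.-M. Greuel and T. Markwig, Invariants of hypersurface singularities in positive characteristic, Rev. Mat. Complut. 25 (2012).
\bibitem{Br} M. Brion, Piecewise polynomial functions, convex polytopes and enumerative geometry, Banach Center Publ. 36 (1996).
\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{SGA} P. Deligne and N. Katz, Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II), Lecture Notes in Math. 340 (1973).
\bibitem{DL} J. Denef and F. Loeser, Weights of exponential sums, intersection cohomology, and Newton polyhedra, Invent. Math. 106 (1991).
\bibitem{Do} T. Dokchitser, Models of curves over discrete valuation rings, Duke Math. J. 170 (2021).
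\bibitem{Fu} L. Fu, Weights of twisted exponential sums, Math. Z. 262 (2009).
\bibitem{Il} L. Illusie, Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne), Ast\'erisque 82--83 (1981).
\bibitem{It} T. Ito, Weight-monodromy conjecture over equal characteristic local fields, Amer. J. Math. 127 (2005).
\bibitem{JKSY} S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon, Spectral pairs of Newton non-degenerate polynomials with isolated singularities, arXiv:2611.03464.
\bibitem{KS} E. Katz and A. Stapledon, Tropical geometry and the motivic nearby fiber, arXiv:1007.0511.
\bibitem{Ka} N. Katz, Exponential sums and differential equations, Ann. of Math. Studies 124 (1990).
\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987).
\bibitem{MT} Y. Matsui and K. Takeuchi, Motivic Milnor fibers and Jordan normal forms of Milnor monodromies, arXiv:1202.5076.
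\bibitem{Ra} L. Ramero, On a class of \'etale analytic sheaves, J. Algebraic Geom. 7 (1998).
\bibitem{RL} A. Rojas-Le\'on, On the rank of hypergeometric sheaves on higher dimensional tori, arXiv:2606.11054.
\bibitem{St} A. Stapledon, Formulas for monodromy, arXiv:1405.5355.
\bibitem{Va} A. Varchenko, Zeta-function of monodromy and Newton's diagram, Invent. Math. 37 (1976).
\end{thebibliography}

\end{document}
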